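# An exact pebble game for three-dimensional rod-hinge systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigid graph compression (RGC) searches a fiber network for rigid components using a finite list of motifs. It is approximate, and in three dimensions no exact combinatorial method has been available for comparison. We prove a Laman-type theorem for three-dimensional systems of rods with generic axes. In our model, each contact fixes the two points of closest approach and the gap between them, while the rods remain free to pivot. The rank of the rigidity matrix equals the rank of the tripled contact graph in the $(5,6)$ count matroid. Consequently, a pebble game finds the exact number of floppy modes and all rigid components of $n$ rods in $O(n^2)$ time, from the contact graph alone. We also show that no finite list of motifs can do this. The main step is a transversality lemma for a rod with three contacts, proved by moving that rod onto a complex null line.

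**Key words.** fiber networks, rigidity percolation, rigidity matroid theory, pebble game, line geometry

## 1. Introduction

A soft polymer filled with stiff fibers gains strength abruptly once the fibers are dense enough. Heroy, Taylor, Shi, Forest and Mucha [1] proposed that this gain marks the appearance of a spanning rigid component in the network of fiber contacts. To detect such components they introduced RGC, which repeatedly contracts small patterns known to be rigid. In the plane, their estimate of the rigidity threshold is within 0.6% of the value given by the pebble game.

Their motivation was the three-dimensional problem, and they questioned whether any algorithm of pebble game type could handle it. Their later paper [2] extends RGC to three dimensions, where it supplies only a sufficient condition for rigidity. That paper notes that there is no exact benchmark and lists a combinatorial characterization as open.

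We give such a characterization for rods whose axes are in generic position. This covers, with probability one, random dispersions of overlapping rods of positive radius. As in [1, 2], a rod has five degrees of freedom and a contact removes three.

One modeling point needs attention. The axes of two overlapping rods almost surely miss each other, whereas [2] idealizes each contact as a socket joint lying on both axes. We keep the actual axes and require their points of closest approach to remain the same material points, at the same distance. This rule is invariant under rigid motions, and it is exactly the socket joint when the axes meet.

Our main result is that such a system is rigid if and only if its contact graph, with each edge tripled, contains $5n-6$ edges of which no $k\ge2$ rods span more than $5k-6$. Section 2 reviews earlier methods. Section 3 proves the theorem from three local lemmas, two of which are established in the appendices. Section 4 gives the algorithm and compares it with motif compression.

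## 2. Previous Rigidity Characterization Methodologies

### 2.1. Maxwell's condition and the pebble game

Maxwell's condition compares the total numbers of constraints and degrees of freedom, and so overlooks redundancy. For generic planar bar-joint frameworks, the theorem of Pollaczek-Geiringer and Laman [3] corrects this by imposing the count on every subgraph. The pebble game [4] tests that condition efficiently, and it has been adapted to planar fiber networks [5].

A multigraph is *$(5,6)$-sparse* if every set $X$ of at least two vertices spans at most $5|X|-6$ edges. It is *tight* if, in addition, equality holds for the whole vertex set. We use the following result of Lee and Streinu [6]. For an $n$-vertex multigraph with bounded multiplicities, the $(5,6)$ pebble game finds a largest sparse subgraph, and the maximal vertex sets on which that subgraph is tight, in $O(n^2)$ time.

### 2.2. Generic frameworks in three dimensions

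The closest earlier theorem is Tay's [7], reproved and extended by Tanigawa [8]. It shows that $(5,6)$-sparsity characterizes independence for rods joined by generic bars. Recently, Jackson and Tanigawa [9] proved Graver's maximality conjecture, and van Dobben de Bruyn and Tyomkyn [10] deduced a deterministic polynomial-time test for generic bar-joint rigidity in space.

### 2.3. Relationship to rod-hinge systems

These theorems do not apply to fiber contacts. They require freely placed bars or joints, whereas a contact has no free parameters: all three of its constraints are determined by the two axes. Special position of this kind is also the difficulty in the molecular theorems [11, 12], which concern different structures.

Two ideas in our proof have precedents. Computing rank from a cover by maximal rigid sets goes back to Lovász and Yemini [13]. Classifying the motions that obstruct the addition of a vertex resembles the strategy of Clinch, Jackson and Tanigawa [14] for cofactor matroids.

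## 3. Count-Based Rigidity Decomposition

### 3.1. Rigidity matroid theory for hinged rods

Let $T=\mathbb R^3\times\mathbb R^3$ be the space of twists, where $(\omega,v)$ is the velocity field $X\mapsto v+\omega\times X$. We represent the line through $X$ with direction $u$ by the rotation $(u,X\times u)$. The nondegenerate pairing
$$(\omega,v)\circ(\omega',v')=\omega\cdot v'+\omega'\cdot v$$
vanishes on two lines exactly when they are coplanar. It also identifies wrenches (force systems) with twists. Angle brackets denote linear span.

Rod $i$ has axis $\ell_i$. Spin about the axis is ignored, so the velocity of the rod is an element $\xi_i\in T/\langle\ell_i\rangle$. We assume that the axes are pairwise nonparallel, and write $n_{ij}$ for the common perpendicular of $\ell_i$ and $\ell_j$.

Up to rigid motion, a pair of rods has four coordinates: the positions of the two feet of $n_{ij}$ along the rods, the signed distance between the feet, and the angle between the rods. Rotation about $n_{ij}$ changes only the angle. A *hinge* fixes the other three coordinates, so its linearization is
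$$\xi_i-\xi_j\in\langle\ell_i,\ell_j,n_{ij}\rangle. \tag{3.1}$$
If the axes meet, the right side consists of all rotations about their common point. We also allow *welds*, which fix all four coordinates:
$$\xi_i-\xi_j\in\langle\ell_i,\ell_j\rangle. \tag{3.2}$$
Welding a set of rods pairwise models a clamped boundary.

A *system* is a simple graph $G$ on $n\ge2$ rods, each edge being a hinge or a weld. Its rigidity matrix has $5n$ columns, three rows per hinge and four rows per weld. Let $G^+$ be the multigraph with one edge for each row.

A *motion* is a solution of these equations. A set $X$ of at least two rods is *locked* if, for every motion, some twist $\eta$ satisfies $\xi_i\equiv\eta \pmod{\ell_i}$ for all $i\in X$. The system is *rigid* if the set of all rods is locked, that is, if the rank is $5n-6$. The maximal locked sets are the *rigid components*.

The twist $\eta$ is unique, so two locked sets sharing two rods have a locked union. Distinct rigid components therefore share at most one rod.

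Write each axis as $z\mapsto(x+pz,\,y+rz,\,z)$. The axes are *generic* if these $4n$ coefficients are algebraically independent over $\mathbb Q$.

**Theorem 3.1.** *Suppose the axes are generic. Let $\mathcal B$ be the family of rigid components, and let $E_0$ be the set of hinges contained in no component.*

1. *The rank of the rigidity matrix equals the largest number of edges in a $(5,6)$-sparse subgraph of $G^+$. Both equal*
$$\sum_{B\in\mathcal B}(5|B|-6)+3|E_0|. \tag{3.3}$$
2. *The system is rigid if and only if $G^+$ has a tight spanning subgraph.*
3. *The rigid components are the maximal sets on which a largest sparse subgraph is tight, whichever such subgraph is chosen. Each component is rigid using only its own edges.*

### 3.2. Three local rules

Single out a rod $v$ with axis $\ell$. Let $F$ be the field generated by the coefficients of the other axes, and write $n_j$ for the common perpendicular of $\ell$ and $\ell_j$.

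We use genericity through *specialization*. Suppose a matrix has entries rational in $\ell$ over $F$. Then any upper bound on its rank at the generic axis holds for every line at which the entries are defined. In the lemmas below, $U$ is a subspace defined over $F$. It will record the motions permitted by the system without $v$.

**Lemma 3.2 (Two hinges).** *Let $a,b$ be two other rods.*

1. *If $v$ is hinged to both, and $\{a,b\}$ is locked, then $\{v,a,b\}$ is locked.*
2. *If $\langle\ell_a,\ell_b\rangle\subseteq U\subseteq T$ and $U+\langle\ell,n_a,n_b\rangle\ne T$, then $U=\langle\ell_a,\ell_b\rangle$.*

*Proof.* Specialize $\ell$ to a line joining a point of $\ell_a$ to a point of $\ell_b$. Then $\langle\ell,\ell_a,n_a\rangle$ and $\langle\ell,\ell_b,n_b\rangle$ are the spaces of rotations about these two points. Their sum is the five-dimensional space $\ell^\perp$. For the generic axis, the two spaces therefore intersect only in $\langle\ell\rangle$, which gives (1).

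Under the hypothesis of (2), specialization gives $U\subseteq\ell^\perp$ for every joining line. These lines span $\langle\ell_a,\ell_b\rangle^\perp$, and (2) follows. ∎

Call two subspaces *transversal* if their intersection is zero or their sum is the whole space.

**Lemma 3.3 (One hinge and one body).** *Every $U\subseteq T/\langle\ell_a\rangle$ is transversal to the image of $\langle\ell,n_a\rangle$.*

*Proof.* See Appendix A. ∎

For three other rods $a,b,c$, their relative motions form the nine-dimensional space
$$M=\big(T/\langle\ell_a\rangle\oplus T/\langle\ell_b\rangle\oplus T/\langle\ell_c\rangle\big)/T,$$
where $T$ is embedded diagonally. Write $[\xi]_j$ for the class with $\xi$ in position $j$ and zero elsewhere. The subspace $A_j=\{[\xi]_j:\xi\in T\}$ consists of the relative motions in which the other two rods move as one body. If $v$ is hinged to all three rods, the relative motions it permits are
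$$M(\ell)=\Big\{\sum_j[\alpha_j\ell+\gamma_jn_j]_j\Big\}
=\big\langle[\ell]_a,[\ell]_b,[n_a]_a,[n_b]_b,[n_c]_c\big\rangle .$$

**Lemma 3.4 (Three hinges).** *If $U\subseteq M$ is contained in none of $A_a,A_b,A_c$, then $U$ is transversal to $M(\ell)$.*

*Proof.* See Appendix B. ∎

### 3.3. Proof of Theorem 3.1

Introduce a new unknown $\eta_B\in T$ for each $B\in\mathcal B$, and call it a *body*. Consider the *extended system* consisting of the hinges in $E_0$ and the *incidences*
$$\xi_i\equiv\eta_B\pmod{\ell_i}\qquad(i\in B).$$
Each incidence has five equations. Every weld lies in a component, so the solutions of the extended system correspond bijectively to the original motions.

**The equations of the extended system are independent.** Suppose they are not. A dependence, or *stress*, assigns to each constraint a wrench annihilating the relative twists that the constraint permits, with equilibrium at every rod and body.

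Choose a stressed subsystem with the fewest constraints, and discard the rods and bodies that it does not involve. By minimality, every nonzero stress is nonzero on every retained constraint. This has two consequences. Every retained rod and body meets at least two constraints. Also, restriction to a single constraint is injective on stresses, so the space of stresses has dimension at most five.

The subsystem has at least six independent solutions, coming from rigid motions. Hence its number of unknowns exceeds its number of equations. Let $h_v$ count the retained hinges at rod $v$, and let $k_B\ge2$ count the retained incidences at $B$. The excess of unknowns is
$$\sum_v\Big[5-\tfrac32h_v-\sum_{B}\big(5-\tfrac6{k_B}\big)\Big]>0,$$
where the inner sum runs over the retained incidences at $v$. Each term of that sum is at least $2$. Some rod $v$, with $i_v$ retained incidences, therefore satisfies $\frac32h_v+2i_v<5$. Since $h_v+i_v\ge2$,
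$$(h_v,i_v)\in\{(0,2),(1,1),(2,0),(3,0)\}.$$

Consider the space of relative motions of the neighbors of $v$. Let $U$ be the subspace permitted by the subsystem with $v$ deleted, and let $S$ be the subspace permitted by $v$ alone. The space $U$ is defined over $F$. The wrenches at $v$ give a nonzero functional on relative motions. It annihilates $S$ by equilibrium at $v$, and it annihilates $U$ by equilibrium elsewhere. Thus **$U+S$ is a proper subspace**. Moreover, every motion of the full system gives an element of $U\cap S$.

- **Case $(0,2)$.** The relative motion is $\eta_B-\eta_{B'}\in T$, and $S=\langle\ell\rangle$. Lines span $T$, so the proper subspace $U$ does not contain the generic line $\ell$. Hence $\eta_B=\eta_{B'}$ in every motion. Then $B\cup B'$ is locked, contradicting maximality.

- **Case $(1,1)$.** Let $v$ be incident with $B$ and hinged to $a$. The relative motion is $\xi_a-\eta_B\in T/\langle\ell_a\rangle$. Lemma 3.3 gives $U\cap S=0$, so $\{v,a\}$ is locked. This contradicts $va\in E_0$.

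- **Case $(2,0)$.** By Lemma 3.2(2), the neighbors $a,b$ are locked. By Lemma 3.2(1), so is $\{v,a\}$, again contradicting $va\in E_0$.

- **Case $(3,0)$.** By Lemma 3.4, either $U\subseteq A_j$ for some $j$, or $U\cap S=0$. In both cases two neighbors are locked, and Lemma 3.2(1) gives the same contradiction.

This proves independence. The space of motions therefore has dimension $5n+6|\mathcal B|-5\sum|B|-3|E_0|$, so the original rigidity matrix has rank (3.3).

**Comparison with the count.** Rows supported on a set $X$ of at least two rods annihilate the six rigid motions of $X$. Every independent set of rows is therefore sparse. On the other hand, a sparse subgraph has at most $5|B|-6$ edges in each $B$, and at most $3|E_0|$ other edges. Its size is thus at most (3.3). This proves (1), and (2) follows.

Equality forces every largest sparse subgraph to be tight on every $B$. By (2), each $B$ is then rigid using its own edges. Conversely, any set spanned by a tight subgraph is locked, by (2), and so lies in some $B$. This proves (3). ∎

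## 4. Rigidity of 3D Rod-Hinge Systems: Algorithm and Examples

Combining Theorem 3.1 with [6] gives the following.

**Corollary 4.1.** *For $n$ rods with generic axes, the number of floppy modes and all rigid components can be computed from $G$ in $O(n^2)$ time. The output does not depend on the order in which contacts are processed.*

**Algorithm 1 (the $(5,6)$ pebble game of [6], applied to $G^+$).**

1. Place five pebbles on each rod.
2. For each edge of $G^+$, try to gather seven pebbles on its endpoints, with at most five on each. Pebbles are moved by reversing directed paths of accepted edges.
3. If this succeeds, accept the edge, direct it away from one endpoint, and remove a pebble there. Otherwise reject it.
4. Return the number of remaining pebbles minus six, and the maximal tight sets, maintained as in [6].

If the rod positions and orientations have a joint density, the axes are almost surely generic. The theorem holds for every graph on generic axes, so it does not matter that the contact graph depends on the positions. Algorithm 1 thus decides exactly, with probability one, whether a random sample contains a spanning rigid component.

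The theorem also certifies a proposed motif by counting. For example, the tripled triangle and the tripled $K_{2,4}$ are tight, so both graphs are rigid. However, no finite list of motifs is enough.

**Proposition 4.2.** *There are arbitrarily large hinge graphs that are rigid for generic axes but have no rigid proper subsystem. On all sufficiently large such graphs, RGC with a fixed finite list of rigid motifs makes no compression.*

*Proof.* Let $p\ge17$ be prime. On $\mathbb Z_p$, join vertices differing by $\pm1,\dots,\pm5$, and delete a matching of six edges. The resulting graph $H$ has $5p-6$ edges. Write $i_H(X)$ for the number of edges within $X$.

Suppose $2\le|X|\le p-2$. Before the deletion, the edges form five Hamilton cycles. The set $X$ is an arc of at most one of them. Indeed, if $X$ is an interval for step $1$, then step $s$, with $2\le s<p/2$, crosses its boundary $2\min(s,|X|,p-|X|)\ge4$ times. The other cycles reduce to this case by rescaling. At least $18$ edges therefore leave $X$, and $i_H(X)\le5|X|-9$. If $|X|=p-1$, then $i_H(X)\le5|X|-10$, because every degree in $H$ is at least nine.

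Subdivide every edge of $H$ once to obtain $G$. This graph has $n=6p-6$ rods and $10p-12$ hinges, so $G^+$ has $5n-6$ edges. Let $Z$ be a set of rods, and let $X$ be the set of original vertices in $Z$. A subdividing rod in $Z$ contributes $1$ to $3i_G(Z)-5|Z|$ if both its neighbors are in $X$, and at most $-2$ otherwise. The bounds above, with the immediate cases $|X|\le1$ and $|X|=p$, give $3i_G(Z)<5|Z|-6$ whenever $2\le|Z|<n$. Theorem 3.1 now applies. ∎

## 5. Discussion

For generic three-dimensional rod-hinge systems, the contact graph determines the rank and the rigid components through a sparsity count. In particular, a locked set is always rigid on its own, a property that fails for generic bar-joint frameworks in space. We have not run simulations and give no numerical threshold.

The genericity hypothesis matters. If contacting axes meet exactly, the count remains necessary for infinitesimal rigidity but is not sufficient. Three rods from each ruling of a hyperboloid, joined by sockets, form Henrici's flexible linkage [15], although $K_{3,3}$ passes the count. Likewise, two bodies joined by two sockets can turn about the line through the sockets, whereas two generic hinges on four distinct rods lock them. Theorem 3.1 shows that offsets between the axes remove every such exception. It does not bound the stiffness that the offsets provide, which may be small for thin rods.

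Hard-core packings, in which all contact gaps are equal, need not be generic and are not covered. For contacts at rod tips, using the common perpendicular of the extended axes is a modeling convention.

## Appendix A. Proof of Lemma 3.3

By enlarging or shrinking $U$, it suffices to treat a real subspace of dimension three and to find one line $\ell$ for which $\langle\ell,n_a\rangle$ is complementary to it. Specialization then gives the lemma. Suppose there is no such line.

Take $\ell_a$ through the origin, with unit direction $e$. For $g\in e^\perp$, put $R(t,g)=(g,\,te\times g)$. These twists span a four-dimensional space $A'$, and
$$T/\langle\ell_a\rangle=A'\oplus\langle(0,e)\rangle.$$
Identify $A'$ with $\mathbb R^2\otimes e^\perp$ by $R(t,g)\mapsto(1,t)\otimes g$.

For a unit vector $g\perp e$, put $g'=e\times g$. Let $\ell$ pass through $te+dg$ with direction $g'+ke$. Modulo $\ell_a$,
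$$n_a=R(t,g),\qquad \ell=R(t,g')+d\,(0,e)-dk\,(0,g').$$
The determinant of these two vectors with a basis of $U$ vanishes for all $d$ and $k$. Comparing coefficients, $U$ has nonzero intersection with each of
$$\langle R(t,g),(0,e)\rangle,\qquad \mathbb R^2\otimes g,\qquad (1,t)\otimes e^\perp .$$

If $(0,e)\notin U$, the first family shows that the hyperplane $U+\langle(0,e)\rangle$ contains every $R(t,g)$, which is impossible. So $(0,e)\in U$, and $U\cap A'$ has dimension two.

This plane of $2\times2$ matrices meets every member of the last two families. It therefore contains infinitely many directions of rank one, so the determinant vanishes on it. Such a plane has the form $\mathbb R^2\otimes g_0$ or $x_0\otimes e^\perp$. Either form misses other members of its own family, a contradiction. ∎

## Appendix B. Proof of Lemma 3.4

We may enlarge or shrink $U$ to a real subspace of dimension four that is still contained in no $A_j$. By specialization, it suffices to derive a contradiction from the hypothesis
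$$U+M(\ell)\ne M\quad\text{for all }\ell. \tag{B.1}$$
This is the vanishing of a $9\times9$ determinant that is rational in $\ell$. It therefore persists for complex lines, with the dot product extended bilinearly. We work over $\mathbb C$ from now on.

We use the following standard fact.

**Derivative rule.** *If a smooth family of matrices satisfies $\operatorname{rank}C(\varepsilon)\le\operatorname{rank}C(0)$ near $0$, then $s^{\mathsf T}C'(0)x=0$ whenever $s^{\mathsf T}C(0)=0$ and $C(0)x=0$.*

Indeed, the rank is locally constant, so $x$ extends to a smooth family of kernel vectors. Differentiating $C(\varepsilon)x(\varepsilon)=0$ gives the claim.

### B.1. Null planes

A *null plane* is a plane $\Pi=\{X:u\cdot X=\mu\}$ with $u\ne0$ and $u\cdot u=0$. These planes form an irreducible two-parameter family.

Take a generic null plane. Choose affine coordinates in which the metric is $2\,dx\,dz+dy^2$, the plane is $z=0$, and $u=(1,0,0)$. The axis $\ell_j$ meets $\Pi$ at $Y_j=(x_j,y_j,0)$ and has direction $(p_j,r_j,1)$.

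The lines of $\Pi$ span a three-dimensional space of twists. We identify it linearly with the affine functions of $(x,y)$, so that a line corresponds to a function vanishing on it. The lines with direction $u$ are $L_\lambda=y-\lambda$. The common perpendicular of $L_\lambda$ and $\ell_j$ has direction $(-r_j,1,0)$, which is not null. So it depends regularly on the line near $L_\lambda$, and it equals
$$\nu_j=x-x_j+r_j(y-y_j).$$
The useful feature of a null plane is that **$\nu_j$ lies in $\Pi$ and does not depend on $\lambda$.**

For fixed $\Pi$, the numbers $x_j,y_j,p_j,r_j$ are free coordinates on triples of axes. Since our triple is generic, a generic null plane satisfies all of the following: the $Y_j$ are not collinear, the $y_j$ are distinct, the $r_j$ are distinct, and the $\nu_j$ are linearly independent.

Let $W\subset M$ consist of the elements $\sum[\xi_j]_j$ with all $\xi_j$ in the span of the lines of $\Pi$. Such an element is zero only if $\xi_a=\xi_b=\xi_c$. This is because the only lines in the span of two skew axes are those axes, and neither lies in $\Pi$. Thus $\dim W=6$, and
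$$\Gamma:=\langle[\nu_a]_a,[\nu_b]_b,[\nu_c]_c\rangle\subset M(L_\lambda)\subset W .$$

The five generators of $M(L_\lambda)$ are independent for every $\lambda$. To see this, suppose the three functions $\alpha_jL_\lambda+\gamma_j\nu_j$ coincide, with $\alpha_c=0$. Their $x$-coefficients give a common value $\gamma$ for the $\gamma_j$. Since $\nu_a-\nu_c$ and $\nu_b-\nu_c$ cannot both be multiples of $L_\lambda$, we get $\gamma=0$, and then $\alpha=0$. Hence (B.1) implies that $U\cap M(L_\lambda)\ne0$ for every $\lambda$.

**Claim.** *An element of $W$ that lies in $M(L_\lambda)$ for infinitely many $\lambda$ lies in $\Gamma$.*

Write $\nu_j=x-s_j(y)$, and put $\varphi_j(\lambda)=\xi_j(s_j(\lambda),\lambda)$. If $\sum[\xi_j]_j\in M(L_\lambda)$, then the $\varphi_j(\lambda)$ are the values of a single affine function at three points of $L_\lambda$. Therefore
$$(s_b-s_c)\varphi_a+(s_c-s_a)\varphi_b+(s_a-s_b)\varphi_c$$
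vanishes at $\lambda$. This expression defines a linear map from $W$ to the polynomials of degree at most two. The map is onto, because the differences $s_j-s_k$ span the affine functions of $\lambda$. Its kernel has dimension three and contains $\Gamma$, so it equals $\Gamma$. This proves the claim.

The condition $U\cap\Gamma\ne0$ is closed in $\Pi$. By irreducibility, it either fails for generic null planes or holds for generic null planes. We treat the two cases in turn.

### B.2. The case $U\cap\Gamma=0$

By the claim, no nonzero element of $U$ lies in infinitely many $M(L_\lambda)$. Hence $\dim(U\cap W)\ge2$.

**Step 1: a stress on a triangle.** For arbitrary points $Y_j\in\ell_j$, define functionals on $U$ by
$$f_{jk}(m)=(Y_k-Y_j,\;Y_j\times Y_k)\circ(\xi_j-\xi_k),\qquad m=\textstyle\sum[\xi_j]_j .$$
Each $f_{jk}$ is affine in each of its two points. For a generic triangle, these three formulas give independent functionals on $M$ that annihilate the space $W$ of the triangle's plane. So $U\cap W$ is the common kernel of $f_{ab},f_{bc},f_{ca}$.

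No $f_{jk}$ vanishes identically, since $U$ lies in no $A_j$. As the points vary, $f_{ab}$ and $f_{ca}$ have common kernel $U\cap A_c\cap A_b=U\cap\langle[\ell_a]_c\rangle$. Since $[\ell_a]_c\notin A_a$, any two of the three families span at least three dimensions, and all three together span $U^*$.

The triples $(Y_a,Y_b,Y_c)$ cut out by null planes are dense in an irreducible surface in $\ell_a\times\ell_b\times\ell_c\cong\mathbb C^3$. Let $q=0$ be its irreducible equation. A generic line $Y_aY_b$ lies in two null planes, and these meet $\ell_c$ in distinct points. By symmetry, $q$ has degree at least two in each variable.

The polynomial $f_{ab}\wedge f_{bc}\wedge f_{ca}$ has degree at most two in each variable, and it vanishes on this surface. It therefore equals $q\,\Omega$ for a constant trivector $\Omega$. If $\Omega\ne0$, all three families lie in one three-dimensional subspace of $U^*$, which is false. So the three functionals are dependent for *all* triples. In particular, $\dim(U\cap W)\ge2$ for every plane near $\Pi$, whether null or not.

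Next, no two of the functionals are dependent for a generic null plane. Otherwise, say, $f_{ab}\wedge f_{ca}$ is divisible by $q$. Having degree at most one in $Y_b$, it then vanishes identically. Fix a generic $Y_b^0$. For generic $Y_a$, every $f_{ca}(Y_c,Y_a)$, and hence every $f_{ab}(Y_a,Y_b)$, is a multiple of $f_{ab}(Y_a,Y_b^0)$. These multiples span at most two dimensions, a contradiction.

For a generic null plane, then, $\dim(U\cap W)=2$, and the relation among the three functionals has three nonzero coefficients. Collecting its terms gives affine functions $w_a,w_b,w_c$ on $\Pi$ such that
$$\sum_j w_j=0,\qquad \sum_j w_j\circ\xi_j=0\ \text{ on }U+W .$$
Each $w_j$ vanishes at $Y_j$ and at neither of the other two points. In particular, the $w_j$ are pairwise nonproportional.

**Step 2: two first-order conditions.** Lift a line $\xi$ of $\Pi$ to the plane $z=\varepsilon\chi(x,y)$, where $\chi$ is affine. Its pairing with a line $w$ of $\Pi$ becomes a fixed nonzero constant times $\varepsilon\det(\chi,\xi,w)$. Here $\det$ is the determinant on the three-dimensional space of affine functions.

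By Step 1, $\dim(U+W)$ equals eight at $\Pi$ and is at most eight nearby. The derivative rule gives
$$\sum_j\det(\chi,\xi_j,w_j)=0\qquad\text{for all }\chi\text{ and all }\sum[\xi_j]_j\in U\cap W. \tag{B.2}$$
Since $\nu_j$ and $w_j$ both vanish at $Y_j$, there is a scalar $\kappa_j$ with
$$\det(\chi,\nu_j,w_j)=\kappa_j\,\chi(Y_j)\quad\text{for all }\chi.$$

For all but finitely many $\lambda$, the claim shows that $U\cap M(L_\lambda)$ has dimension one. Write a generator as $m=\sum[\xi_j]_j$, with $\xi_j=\alpha_jL_\lambda+\gamma_j\nu_j$, and put $d_j=y_j-\lambda$. Taking $\chi=L_\lambda$ in (B.2) gives
$$\sum_j\gamma_j\kappa_jd_j=0. \tag{B.3}$$

Now tilt $L_\lambda$ to the line $s\mapsto(s,\lambda,\varepsilon s)$. Its common perpendicular with $\ell_j$ has direction $(-r_j+O(\varepsilon),\,1,\,\varepsilon r_j+O(\varepsilon^2))$. The feet satisfy
$$(s,\lambda,\varepsilon s)+d\,\big(-r_j+O(\varepsilon),\,1,\,\varepsilon r_j+O(\varepsilon^2)\big)=Y_j+t\,(p_j,r_j,1).$$
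At order zero, $d=d_j$ and $s=x_j+r_jd_j$. The third coordinate then gives
$$t=\varepsilon(x_j+2r_jd_j)+O(\varepsilon^2).$$
To first order, this is the height of the perpendicular above $Y_j$. Displacements within $\Pi$ pair to zero with $w_j$. The derivative rule applied to (B.1) therefore gives
$$\sum_j\alpha_j\det(x,L_\lambda,w_j)+\sum_j\gamma_j\kappa_j(x_j+2r_jd_j)=0 .$$
Subtracting (B.2) with $\chi=x$ leaves
$$\sum_j\gamma_j\kappa_jr_jd_j=0. \tag{B.4}$$
By normalizing the coefficients and taking limits, we find that for *every* $\lambda$ some nonzero $m\in U\cap M(L_\lambda)$ satisfies (B.3) and (B.4).

**Step 3: the contradiction.** Normalize $\alpha_c=0$.

Suppose first that some $\kappa_j$ vanishes, say $\kappa_a=0$, and take $\lambda$ generic. Since $r_b\ne r_c$, equations (B.3) and (B.4) give $\gamma_j\kappa_j=0$ for all $j$. Then (B.2) says that $\alpha_aw_a+\alpha_bw_b$ is a multiple of $L_\lambda$. But $w_a$ is a multiple of $\nu_a$, so $\langle w_a,w_b\rangle$ contains $L_\lambda$ for at most one $\lambda$. Thus $\alpha_a=\alpha_b=0$, and $m\in\Gamma$, a contradiction.

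Suppose instead that every $\kappa_j$ is nonzero, and take $\lambda=y_a$. Now $d_a=0$, so (B.3) and (B.4) give $\gamma_b=\gamma_c=0$. Equation (B.2) becomes
$$\det(\chi,\xi_a,w_a)+\alpha_b\det(\chi,L_\lambda,w_b)=0 .$$
The functions $\xi_a$, $w_a$ and $L_\lambda$ vanish at $Y_a$, while $w_b$ does not. Choosing $\chi$ to vanish at $Y_a$ and to be independent of $L_\lambda$ gives $\alpha_b=0$. Then $\xi_a$ is a nonzero multiple of $w_a$, so $[w_a]_a\in U\cap W$.

By symmetry, $[w_b]_b$ and $[w_c]_c$ also lie in $U\cap W$. These three elements are independent, because the $w_j$ are pairwise nonproportional. This contradicts $\dim(U\cap W)=2$.

### B.3. The case $U\cap\Gamma\ne0$

Return to Euclidean coordinates. Let $\ell_j$ pass through $o_j$ with real unit direction $u_j$. Put
$$\zeta_j=u\cdot u_j,\quad P_ju=u-\zeta_ju_j,\quad c_{jk}=u_j\cdot u_k,\quad e_{jk}=P_ju\cdot u_k=\zeta_k-c_{jk}\zeta_j .$$
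For the null plane $u\cdot X=\mu$, we may scale the perpendiculars so that
$$\nu_j=R_j(u)+\frac{\mu-u\cdot o_j}{\zeta_j}\,(0,P_ju),\qquad R_j(u)=\big(u\times u_j,\;o_j\times(u\times u_j)\big). \tag{B.5}$$

Define $\theta=(\theta_{ab},\theta_{bc},\theta_{ca}):M\to\mathbb C^3$ by $\theta_{jk}=-(\omega_j-\omega_k)\cdot(u_j\times u_k)$, where $\omega_j$ is the angular part of $\xi_j$. On $\sum\gamma_j[\nu_j]_j$, it takes the value $\rho_u(\gamma)$ given by
$$\theta_{jk}=\gamma_je_{jk}+\gamma_ke_{kj}. \tag{B.6}$$
The determinant of $\rho_u$ is $e_{ab}e_{bc}e_{ca}+e_{ba}e_{cb}e_{ac}$. For orthonormal directions it equals $2\zeta_a\zeta_b\zeta_c$. So for our generic directions, $\rho_u$ is invertible for generic null $u$.

It follows that $\theta$ is onto, and that its kernel is the six-dimensional space of relative translations. Since the $u_j$ are independent, this kernel is $u_a^\perp\oplus u_b^\perp\oplus u_c^\perp$, embedded by $(g_j)\mapsto\sum[(0,g_j)]_j$.

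Put $E=U\cap\ker\theta$. A nonzero element of $U\cap\Gamma$ is not in $\ker\theta$, so $\dim E\le3$. Letting $\mu\to\infty$ in (B.5) shows that, for generic null $u$,
$$E\cap\big(\langle P_au\rangle\oplus\langle P_bu\rangle\oplus\langle P_cu\rangle\big)\ne0. \tag{B.7}$$

We need one observation.

**(O)** *Let $j\ne k$. If a linear map $\phi:u_j^\perp\to u_k^\perp$ makes $\phi(P_ju)$ a multiple of $P_ku$ for generic null $u$, then $\phi=0$.*

The quadratic form $\phi(P_ju)\wedge P_ku$ vanishes on the null cone and at the non-null vector $u_j$. It therefore vanishes identically. Replacing $u$ by $u+u_j$ shows that $\phi(P_ju)$ is also parallel to $P_ku_j$. For generic $u$, the vectors $P_ku$ and $P_ku_j$ are independent, and (O) follows.

**Subcase $\dim E\le2$.** Choose a nonzero vector in (B.7) depending rationally on $u$. Relabel so that its $a$-component is not identically zero. Then $E$ projects onto $u_a^\perp$, and hence bijectively. Applying (O) to the other two components gives $E=u_a^\perp$.

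Thus $\theta(U)$ has dimension two. Fix a linear section $\sigma:\theta(U)\to U$, and put $G_u=\rho_u^{-1}\theta(U)$. For $\gamma\in G_u$, reduce $\sum\gamma_j[\nu_j]_j-\sigma\rho_u(\gamma)$ modulo $E$. The result lies in $u_b^\perp\oplus u_c^\perp$ and has the form
$$(C_u+\mu B_u)\gamma,\qquad B_u\gamma=\big(\gamma_bP_bu/\zeta_b,\ \gamma_cP_cu/\zeta_c\big),$$
with $C_u$ linear and independent of $\mu$. By the case hypothesis, this map has a nonzero kernel on $G_u$ for generic $\mu$. Letting $\mu\to\infty$ shows that $B_u$ does too. Hence $\gamma^0=(1,0,0)\in G_u$.

The vectors $\rho_u(\gamma^0)=(e_{ab},0,e_{ac})$ span the plane $\theta_{bc}=0$ as $u$ varies, so this plane is $\theta(U)$. Consequently $G_u=\langle\gamma^0,\gamma^1\rangle$, where $\gamma^1=(0,e_{cb},-e_{bc})$. The coefficient of $\mu$ in
$$C_u\gamma^0\wedge(C_u+\mu B_u)\gamma^1=0$$
shows that $C_u\gamma^0$ is a multiple of $B_u\gamma^1$. But
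$$C_u\gamma^0\equiv[R_a(u)]_a-\sigma(e_{ab},0,e_{ac})\pmod E$$
is a linear function of $P_au$. By (O), both of its components vanish. So $U$ contains every $[R_a(u)]_a$. Together with $E$, these span a four-dimensional subspace of $A_a$. Hence $U\subseteq A_a$, a contradiction.

**Subcase $\dim E=3$.** Now $\theta(U)$ is spanned by one real nonzero vector, which we write as $(\theta_{ab},\theta_{bc},\theta_{ca})$. Solving (B.6) shows that the coefficients of an element of $U\cap\Gamma$ are proportional to quadratic forms $Q_j(u)$ that do not depend on $\mu$. Here
$$Q_a=\theta_{ab}\,e_{bc}e_{ca}-\theta_{bc}\,e_{ba}e_{ca}+\theta_{ca}\,e_{ba}e_{cb},$$
and $Q_b,Q_c$ are obtained by cyclic permutation. Comparing two values of $\mu$ in (B.5) gives
$$\big(Q_j(u)P_ju/\zeta_j\big)_j\in E .$$

At least two of the $Q_j$ are not identically zero on the null cone, because no column of $\rho_u$ has constant direction. Say these are $Q_a$ and $Q_b$. The real three-dimensional space $E$ cannot project onto $u_a^\perp\oplus u_b^\perp$. So there are real linear functionals $\phi,\psi$, not both zero, with
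$$Q_a(u)\,\phi(P_au)\,\zeta_b=Q_b(u)\,\psi(P_bu)\,\zeta_a\qquad(u\cdot u=0).$$
If one functional were zero, this identity would force the other to be zero. So both are nonzero.

Consider the two null directions in $u_a^\perp$. A nonzero real functional on that plane vanishes on neither of them, so $\phi(P_au)\zeta_b\ne0$ there, while $\zeta_a=0$. Hence $Q_a$ vanishes on both. Its restriction to $u_a^\perp$ is therefore a multiple of $u\cdot u$. The same holds for $Q_b$ on $u_b^\perp$.

On $\zeta_a=0$, direct substitution gives
$$-\frac{Q_a}{c_{ab}c_{ca}}=\frac{\theta_{ab}}{c_{ab}}\zeta_c^2+\frac{\theta_{ca}}{c_{ca}}\zeta_b^2+\Big[\theta_{bc}-c_{bc}\Big(\frac{\theta_{ab}}{c_{ab}}+\frac{\theta_{ca}}{c_{ca}}\Big)\Big]\zeta_b\zeta_c .$$
On the same plane, $u\cdot u$ is a nonzero multiple of
$$(1-c_{ab}^2)\zeta_c^2+(1-c_{ca}^2)\zeta_b^2-2(c_{bc}-c_{ab}c_{ca})\zeta_b\zeta_c .$$
Comparing coefficients, there is a constant $\tau$ such that
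$$\theta_{ab}=\tau c_{ab}(1-c_{ab}^2),\qquad \theta_{ca}=\tau c_{ca}(1-c_{ca}^2),\qquad \theta_{bc}=\tau\big[2c_{ab}c_{ca}-c_{bc}(c_{ab}^2+c_{ca}^2)\big].$$
The corresponding calculation for $Q_b$ gives the same formula for $\theta_{ab}$, and hence the same constant $\tau$. It also gives $\theta_{bc}=\tau c_{bc}(1-c_{bc}^2)$. Therefore
$$\tau\big[2c_{ab}c_{ca}-c_{bc}(1+c_{ab}^2+c_{ca}^2-c_{bc}^2)\big]=0 .$$
The three cosines are algebraically independent, so $\tau=0$. Then $\theta(U)=0$, a contradiction.

Both cases are impossible, so (B.1) fails. This proves Lemma 3.4. ∎

## References

1. S. Heroy, D. Taylor, F. B. Shi, M. G. Forest and P. J. Mucha, *Rigid graph compression: Motif-based rigidity analysis for disordered fiber networks*, arXiv:1711.05790.
2. S. Heroy, D. Taylor, F. Shi, M. G. Forest and P. J. Mucha, *Rigidity percolation in disordered 3D rod systems*, arXiv:2103.12612.
3. G. Laman, *On graphs and rigidity of plane skeletal structures*, J. Engrg. Math. 4 (1970); H. Pollaczek-Geiringer, *Über die Gliederung ebener Fachwerke*, ZAMM 7 (1927).
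4. D. J. Jacobs and B. Hendrickson, *An algorithm for two-dimensional rigidity percolation: the pebble game*, J. Comput. Phys. 137 (1997).
5. M. Latva-Kokko and J. Timonen, *Rigidity of random networks of stiff fibers in the low-density limit*, Phys. Rev. E 64 (2001).
6. A. Lee and I. Streinu, *Pebble game algorithms and sparse graphs*, Discrete Math. 308 (2008).
7. T.-S. Tay, *Linking $(n-2)$-dimensional panels in $n$-space II*, Graphs Combin. 5 (1989).
8. S. Tanigawa, *Generic rigidity matroids with Dilworth truncations*, SIAM J. Discrete Math. 26 (2012).
9. B. Jackson and S. Tanigawa, *A proof of Graver's maximality conjecture*, arXiv:2612.32313.
10. J. van Dobben de Bruyn and M. Tyomkyn, *A deterministic polynomial time algorithm for generic rigidity in 3 dimensions*, arXiv:2612.38174.
11. B. Jackson and T. Jordán, *Pin-collinear body-and-pin frameworks and the molecular conjecture*, Discrete Comput. Geom. 40 (2008).
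12. N. Katoh and S. Tanigawa, *A proof of the molecular conjecture*, Discrete Comput. Geom. 45 (2011).
13. L. Lovász and Y. Yemini, *On generic rigidity in the plane*, SIAM J. Algebraic Discrete Methods 3 (1982).
14. K. Clinch, B. Jackson and S. Tanigawa, *Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture*, Discrete Anal. (2022), Paper No. 2.
15. D. Hilbert and S. Cohn-Vossen, *Geometry and the Imagination*, Chelsea, 1952.
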